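\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lap}{\triangle_g}
\numberwithin{equation}{section}

\title{Sharp multiplicity for the Einstein-scalar field Lichnerowicz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions of the Einstein-scalar field Lichnerowicz equation on a closed manifold when the negative power is multiplied by a parameter. In dimensions $3,4,5$ there is a threshold with at least two solutions below it, exactly one at it and none above it, as soon as the coefficient $f$ of the critical power is positive somewhere. No coercivity is needed. The same holds in every dimension when $f$ is a positive constant. In that case there are infinitely many solutions below the threshold if $n\ge7$ and the potential exceeds that of the conformal Laplacian at one point. For nonconstant $f$ we show that multiplicity can fail in every dimension $n\ge 6$, even for physical data.
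\end{abstract}

\maketitle

\section{Statement of the results.}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $R(g)$ and Laplacian $\Lap=-\mathrm{div}_g\nabla$. We put $2^*=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. For $\theta\in(0,+\infty)$ we study the equation
\begin{equation}\label{EL}\tag{$EL_\theta$}
\Lap u+hu=fu^{2^*-1}+\frac{\theta a}{u^{2^*+1}},
\end{equation}
where $h,f,a$ are smooth and
\begin{equation}\label{hyp}
a\ge0,\qquad a\not\equiv0,\qquad \max_M f>0 .
\end{equation}
Solutions are always smooth and positive. If \eqref{EL} is solvable it has a smallest solution, denoted by $\vp_\theta$.

\medskip

The equation is the Hamiltonian constraint of general relativity, written by the conformal method, for a scalar field with potential $V$ and a slice of constant mean curvature $\tau$; see \cite{CIP}. Besides $\tau$, the free data are two functions $\psi,\pi$ and a transverse traceless tensor $U$. One first solves the momentum constraint
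\begin{equation}\label{mom}
\mathrm{div}_g(\mathcal L_gW)=-\pi\nabla\psi ,
\end{equation}
where $\mathcal L_g$ is the conformal Killing operator. This is possible exactly when $\pi\nabla\psi$ is orthogonal to the conformal Killing fields, and $\mathcal L_gW$ is then unique. The conformal factors associated with the data $(\psi,\tau,\sqrt\theta\,\pi,\sqrt\theta\,U)$ are the solutions of \eqref{EL} with
\begin{equation}\label{phys}
h=c_n\big(R(g)-|\nabla\psi|^2\big),\quad f=c_n\Big(2V(\psi)-\frac{n-1}{n}\tau^2\Big),\quad a=c_n\big(|U+\mathcal L_gW|^2+\pi^2\big).
\end{equation}

At points where $f>0$ we set
\[
\Lambda=h-c_nR(g)+\frac{(n-2)(n-4)}{8(n-1)}\frac{\Lap f}{f}.
\]
Our main theorem is the following.

\begin{theo}\label{Th1}
Let $n\ge3$ and assume \eqref{hyp}. There is $\theta_\star\in[0,+\infty]$ such that \eqref{EL} has
\begin{itemize}
\item at least one solution if $\theta<\theta_\star$,
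\item exactly one solution if $\theta=\theta_\star$,
\item no solution if $\theta>\theta_\star$.
\end{itemize}
It has at least two solutions for \emph{every} $\theta<\theta_\star$ in each of the following cases:
\begin{itemize}
\item[(i)] $3\le n\le5$;
\item[(ii)] $f$ is constant;
\item[(iii)] $n\ge6$ and $\Lambda<0$ at some point where $f=\max_Mf$.
\end{itemize}
The number $\theta_\star$ is positive if $\Lap+h$ is coercive, and finite if $af>0$ somewhere. Whenever $0<\theta_\star<+\infty$, there are at least two solutions for all $\theta<\theta_\star$ close to $\theta_\star$.
\end{theo}

In case (ii) much more is often true.

\begin{theo}\label{Th2}
Assume \eqref{hyp}, with $f$ constant, and let $0<\theta<\theta_\star$. Suppose that $n\ge7$ and $h>c_nR(g)$ at some point, or that $n=6$ and $h>c_6R(g)+2f\vp_\theta$ at some point. Then \eqref{EL} has infinitely many solutions.
\end{theo}

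The next result shows that (i) and (ii) are both sharp. In every dimension $n\ge6$ the second solution can be lost, with $f$ arbitrarily close to a positive constant.

\begin{theo}\label{Th3}
Let $(M,g)$ be the unit sphere of $\RR^{n+1}$, $n\ge6$, and let $z$ be a coordinate function. Let $F$ be a smooth function with $F(0)>0$ and $F'(0)\ne0$, and put
\[
h=c_n\big(R(g)-\delta^2|\nabla z|^2\big),\qquad f=F(\delta z).
\]
If $\delta>0$ is small enough, then for every smooth $a\ge0$, $a\not\equiv0$, there is $\theta_0\in(0,\theta_\star)$ such that \eqref{EL} has exactly one solution for all $\theta<\theta_0$.
\end{theo}

The closest earlier result is due to Premoselli \cite{Pre}, following Hebey, Pacard and Pollack \cite{HPP} and Ma and Wei \cite{MW}. For $3\le n\le5$ and $\Lap+h$ coercive he found $0<\theta_1\le\theta_2\le+\infty$ with two solutions for $\theta<\theta_1$, at least one for $\theta<\theta_2$ and none for $\theta>\theta_2$. Assuming in addition that $f>0$ everywhere, he proved that $\theta_1=\theta_2$ and that there is exactly one solution at this value. Theorem \ref{Th1} removes both the positivity of $f$ and the coercivity, and removes the restriction on $n$ for constant $f$. By Theorem \ref{Th3} this restriction cannot be removed in general.

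Sufficient conditions for existence or multiplicity with sign-changing $f$ were given by Ng\^o and Xu \cite{NX1,NX2}, and symmetric data on $S^1\times S^2$ were classified by Chru\'sciel and Gicquaud \cite{CG}. For $n\ge6$, compactness is known when $f>0$ and $\Lambda<0$ in all of $M$ \cite{DH,Pre2}. Premoselli and Wei \cite{PW} obtained infinitely many solutions for specially constructed coefficients. For $a\equiv0$, infinitely many solutions were found on the round sphere by Chen, Wei and Yan \cite{CWY}, using its symmetries. A change of behaviour at $n=6$ similar to that of Theorem \ref{Th3} was discovered by Naito and Sato \cite{NS} for an inhomogeneous Dirichlet problem.

Theorem \ref{Th2} and the hardest part of case (ii) use the scheme by which Chen and Ma \cite{CM} recently solved the Bahri--Brezis problem \cite{BB}, that is, found a positive solution of $\Lap u+hu=u^{2^*-1}$ whenever $\Lap+h$ is coercive. We explain what is taken from them in section \ref{linking}, where we give complete proofs.

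For the constraint equations we obtain an exact description of the dimensions and potentials for which the conclusion of \cite[Corollary 1.2]{Pre} holds. Call $(M,g,\psi,\tau,\pi,U)$ \emph{admissible} if \eqref{mom} is solvable, $(\pi,U)\not\equiv(0,0)$, and in \eqref{phys} the operator $\Lap+h$ is coercive and $f>0$.

\begin{corol}
Let $n\ge3$ and let $V$ be a smooth positive function on $\RR$. The following are equivalent.
\begin{itemize}
\item[(a)] For all admissible data of dimension $n$ there is $\theta_\star\in(0,+\infty)$ such that there are at least two conformal factors if $\theta<\theta_\star$, exactly one if $\theta=\theta_\star$, and none if $\theta>\theta_\star$.
\item[(b)] Either $n\le5$, or $V$ is constant (the case of a positive cosmological constant).
\end{itemize}
\end{corol}

\begin{proof}
Admissible data have $a\not\equiv0$, because $\pi\equiv0$ forces $\mathcal L_gW\equiv0$. So (b) implies (a) by Theorem \ref{Th1}. If $n\ge6$ and $V'(s_0)\ne0$, take the unit sphere with $\tau=0$, $U=0$, $\psi=s_0+\delta z$ and $\pi=z$. The divergence of a conformal Killing field is then an odd function, so $\pi\nabla\psi=\frac\delta2\nabla z^2$ is orthogonal to these fields. The data are admissible for small $\delta$, and Theorem \ref{Th3} with $F(s)=2c_nV(s_0+s)$ contradicts (a).
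\end{proof}

Section \ref{minimal} treats the minimal solution and the threshold in all dimensions. Its main tool is an identity from which $f$ disappears. Section \ref{varia} sets up a variational problem above $\vp_\theta$. Theorems \ref{Th2}, \ref{Th1} and \ref{Th3} are proved in sections \ref{linking}, \ref{mult} and \ref{unique}. From now on we write
\[
p=2^*-1,\qquad Q(u)=\int\big(|\nabla u|^2+hu^2\big),
\]
and integrals are over $(M,g)$ unless another domain is shown.

\section{The minimal solution of \eqref{EL}.}\label{minimal}

\subsection{Construction.}
This follows \cite[section 6]{Pre}, but does not use coercivity.

\begin{lemme}\label{barrier}
There is $c>0$ such that every positive $C^2$ supersolution of \eqref{EL} is at least $c\min(1,\theta)^{1/(p+3)}$. If such a supersolution exists, \eqref{EL} has a solution $\vp_\theta$ which lies below all of them.
\end{lemme}

\begin{proof}
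Take $A>\max(|h|+|f|)$ and let $\zeta>0$ solve $\Lap\zeta+A\zeta=a$. If $t\zeta\le1$ and $t^{p+3}\zeta^{p+2}\le\theta$, then
\[
\Lap(t\zeta)+ht\zeta-f(t\zeta)^p<ta\le\theta a(t\zeta)^{-p-2}.
\]
So $t\zeta$ is a strict subsolution for $0<t\le t_\theta=c'\min(1,\theta)^{1/(p+3)}$. It cannot touch a supersolution $u$ from below, hence $\min(u/\zeta)>t_\theta$. Monotone iteration from $t_\theta\zeta$ gives the least solution between $t_\theta\zeta$ and $u$. This solution does not depend on $u$, since the same iteration can be used for any two supersolutions.
\end{proof}

Let $\theta_\star$ be the supremum of the $\theta$ for which \eqref{EL} is solvable, and $\theta_\star=0$ if there is none. A solution is a supersolution for all smaller parameters. Thus $\vp_\theta$ exists for $\theta<\theta_\star$ and is nondecreasing in $\theta$.

If $\Lap+h$ is coercive, a small multiple of $(\Lap+h)^{-1}1$ is a positive supersolution for small $\theta$, so $\theta_\star>0$. If $a,f\ge c>0$ on a ball, then any solution satisfies there
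\[
\Lap u+hu\ge c\big(u^{p-1}+\theta u^{-(n-1)(p-1)}\big)u\ge c\,\theta^{1/n}u .
\]
Hence $c\,\theta^{1/n}$ is at most the first Dirichlet eigenvalue of $\Lap+h$ on this ball, and $\theta_\star<+\infty$.

\subsection{Strict stability.}
For a solution $u$ of \eqref{EL}, let $\lambda(u)$ be the first eigenvalue of
\[
L_u=\Lap+h-pfu^{p-1}+(p+2)\theta au^{-p-3}.
\]
The arguments of \cite{MW,Pre} rest on the convexity of the nonlinearity, which is lost when $f$ changes sign. However, the equation is always convex in the unknown $u^{1-p}$, as the next lemma expresses. Picone-type identities serve a similar purpose for indefinite logistic equations in \cite{GL}.

\begin{lemme}
Let $u$ solve \eqref{EL} and let $v$ solve $(EL_\eta)$. Put $s=v/u$, $w=s^{1-p}$ and $Z=\frac{u(1-w)}{p-1}$. Then
\begin{equation}\label{ident}
L_uZ=pus^{-p-1}|\nabla s|^2+au^{-p-2}\Big[\theta\big(w^n-nw+n-1\big)+(\eta-\theta)w^n\Big].
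\end{equation}
\end{lemme}

\begin{proof}
The chain rule gives
\[
\Lap Z=\frac{1-w}{p-1}\Lap u+s^{-p}(\Lap v-s\Lap u)+pus^{-p-1}|\nabla s|^2 .
\]
By the two equations, $L_uZ-pus^{-p-1}|\nabla s|^2$ is therefore equal to
\[
\frac{1-w}{p-1}\Big[(1-p)fu^p+(p+3)\theta au^{-p-2}\Big]+(1-w)fu^p+au^{-p-2}\big(\eta s^{-2p-2}-\theta w\big).
\]
The terms containing $f$ cancel. Finally $p+3=(n-1)(p-1)$ and $2p+2=n(p-1)$.
\end{proof}

\begin{prop}\label{stable}
If $0<\theta<\theta_\star$, then $\lambda(\vp_\theta)>0$. If a solution $u$ of \eqref{EL} has $\lambda(u)=0$, it is the only solution of \eqref{EL}.
\end{prop}

\begin{proof}
We have $w^n-nw+n-1>0$ for positive $w\ne1$. So the right-hand side of \eqref{ident} is nonnegative and not identically zero if $\eta>\theta$, or if $\eta=\theta$ and $v\not\equiv u$. In both cases, integration against a positive first eigenfunction $\xi$ of $L_u$ gives
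\[
\lambda(u)\int Z\xi>0 .
\]
This proves the second assertion. For the first, take $u=\vp_\theta$ and $v=\vp_\eta$ with $\theta<\eta<\theta_\star$, so that $Z\ge0$.
\end{proof}

\subsection{The threshold.}
The following lemma replaces coercivity.

\begin{lemme}\label{bounded}
Assume $\theta_\star>0$. Let $u_j\in H^1(M)$ be nonnegative, with $\Lap u_j+hu_j-fu_j^p$ bounded in $H^{-1}$ and $Q(u_j)\le C(1+\|u_j\|_{H^1})$. Then $(u_j)$ is bounded in $H^1$.
\end{lemme}

\begin{proof}
Otherwise, along a subsequence, $\|u_j\|_{H^1}\to\infty$ and $w_j=u_j/\|u_j\|_{H^1}$ converges to some $w$, weakly in $H^1$ and strongly in $L^2\cap L^p$. Since $fw_j^p=O(\|u_j\|_{H^1}^{1-p})$ in $H^{-1}$, we have $fw=0$. Since $\limsup Q(w_j)\le0$, we have $w\not\equiv0$ and $Q(w)\le0$.

Let $u$ solve \eqref{EL} for some $\theta$. The operator $\Lap+h-fu^{p-1}$ maps $u>0$ to a nonnegative nonzero function, so its first eigenvalue is positive. Hence $Q(w)=Q(w)-\int fu^{p-1}w^2>0$, a contradiction.
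\end{proof}

\begin{prop}\label{threshold}
Assume $0<\theta_\star<+\infty$. Then \eqref{EL} has exactly one solution for $\theta=\theta_\star$, and at least two for all $\theta<\theta_\star$ close to $\theta_\star$.
\end{prop}

\begin{proof}
We use the method of Crandall and Rabinowitz \cite{CR}. Let $u=\vp_\theta$ with $\theta_\star/2\le\theta<\theta_\star$, and let $1\le\gamma\le2^*/2$. Multiply \eqref{EL} by $pu^{2\gamma-1}$, integrate, and compare with $\int u^\gamma L_u(u^\gamma)\ge0$. The terms containing $f$ cancel again:
\[
\big(p(2\gamma-1)-\gamma^2\big)\int u^{2\gamma-2}|\nabla u|^2+(p-1)\int hu^{2\gamma}\le(2p+2)\theta\int au^{2\gamma-p-3}.
\]
The right-hand side is bounded, by Lemma \ref{barrier}. Taking $\gamma=1$ gives $Q(u)\le C$, so $u$ is bounded in $H^1$ by Lemma \ref{bounded}. Taking $\gamma>1$ close to $1$ then bounds $u^\gamma$ in $H^1$, hence $u$ in $L^{2^*\gamma}$. Thus $\Lap u/u$ is bounded in $L^{\gamma n/2}$, and Moser iteration bounds $u$ in $L^\infty$. By elliptic estimates $\vp_\theta$ converges smoothly, as $\theta\uparrow\theta_\star$, to a solution $\vp_\star$ of $(EL_{\theta_\star})$ with $\lambda(\vp_\star)\ge0$.

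If $\lambda(\vp_\star)$ were positive, the implicit function theorem would give solutions for some $\theta>\theta_\star$. So $\lambda(\vp_\star)=0$, and $\vp_\star$ is the only solution by Proposition \ref{stable}.

Let $\xi>0$ span the kernel of $L_{\vp_\star}$. Since $\int a\vp_\star^{-p-2}\xi>0$, the implicit function theorem gives, for small $|t|$, a continuous curve of solutions $\vp_\star+t\xi+w_t$ of $(EL_{\theta(t)})$, with $\int w_t\xi=0$, $w_0=0$ and $\theta(0)=\theta_\star$. These functions are pairwise distinct, so $\theta(t)<\theta_\star$ for $t\neq0$. Every $\theta<\theta_\star$ close to $\theta_\star$ is therefore attained both for some $t>0$ and for some $t<0$.
\end{proof}

\begin{rem}
One can have $\theta_\star>0$ without coercivity. If $h\equiv0$ and $f$ has mean value $\bar f<0$, solve $\Lap\zeta=f-\bar f$. Then $t+t^p\zeta$ is a supersolution when $t$, and then $\theta$, are small.

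One can also have $\theta_\star=+\infty$. Let $\max f_0=0$ and $f_0\le-2$ on the support of $a$. Large constants being supersolutions, there is a solution $u_\theta$ of $\Lap u+u=f_0u^p+\theta au^{-p-2}$ for every $\theta$. The Keller--Osserman estimate bounds $u_\theta$ on $\{f_0=-1\}$ independently of $\theta$, and the maximum principle extends this bound to $\{f_0\ge-1\}$. So, for a fixed small $\ve>0$, each $u_\theta$ is a supersolution of \eqref{EL} with $h=2$ and $f=2f_0+\ve$.
\end{rem}

\section{The variational setting and energy estimates.}\label{varia}

In sections \ref{varia} to \ref{mult} we fix $0<\theta<\theta_\star$ and write $\vp=\vp_\theta$. Multiplying $u$ by a constant, we assume that $\max_Mf=1$. This changes neither $\Lambda$ nor $f\vp^{p-1}$.

By Proposition \ref{stable}, $\|v\|^2=\int vL_\vp v$ defines an equivalent Hilbert norm on $H^1(M)$. Put $\kappa(x,t)=0$ for $t\le0$ and, for $t\ge0$,
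\[
\kappa(x,t)=f\big[(\vp+t)^p-\vp^p-p\vp^{p-1}t\big]+\theta a\big[(\vp+t)^{-p-2}-\vp^{-p-2}+(p+2)\vp^{-p-3}t\big].
\]
With $K(x,t)=\int_0^t\kappa(x,s)\,ds$, the functional
\[
I(v)=\frac12\|v\|^2-\int K(x,v)
\]
is of class $C^2$ on $H^1(M)$, and $I(v)=\frac12\|v\|^2+o(\|v\|^2)$ as $v\to0$. Testing with $v^-$ shows that a critical point $v$ is nonnegative. Then $\vp+v$ solves \eqref{EL} weakly, and is smooth by the usual regularity theory for critical equations. So we look for nonzero critical points of $I$. For $v\ge0$ we have
\begin{equation}\label{IE}
I(v)=E(\vp+v)-E(\vp),\qquad E(u)=\frac12Q(u)-\frac1{2^*}\int fu^{2^*}+\frac{\theta}{2^*}\int au^{-2^*}.
\end{equation}

Let $B(y)=\big(1+\frac{|y|^2}{n(n-2)}\big)^{1-n/2}$, which solves $\triangle B=B^p$ in $\RR^n$. Set
\[
\beta=\int_{\RR^n}|\nabla B|^2=\int_{\RR^n}B^{2^*},\qquad b=\frac\beta n,\qquad e(t)=\beta\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big).
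\]
On $[0,\infty)$ the function $e$ attains its maximum $b$ only at $t=1$, and $e(2)<0$. We recall Aubin's inequality \cite{Aub}: for every $\ve>0$,
\begin{equation}\label{sob}
\|w\|_{2^*}^2\le(\beta^{-2/n}+\ve)\|\nabla w\|_2^2+C_\ve\|w\|_2^2\qquad\text{for all }w\in H^1(M).
\end{equation}

\begin{lemme}\label{PS}
A Palais--Smale sequence of $I$ at level $c$ has a subsequence converging weakly to a critical point $v$, and either $c=I(v)$ or $c\ge I(v)+b$. If $f\equiv1$, then $c-I(v)$ is an integer multiple of $b$.
\end{lemme}

\begin{proof}
Let $(v_j)$ be the sequence. Testing with $v_j^-$ gives $\|v_j^-\|\to0$, so we may assume $v_j\ge0$. For $u_j=\vp+v_j$ we have
\[
I'(v_j)=\Lap u_j+hu_j-fu_j^p-\theta au_j^{-p-2},\qquad \frac1nQ(u_j)\le E(u_j)-\frac1{2^*}I'(v_j)u_j .
\]
By Lemma \ref{bounded} the sequence is bounded. A weak limit $v$ is a critical point, hence is smooth.

The function $\kappa(x,v+t)-\kappa(x,v)-f(t^+)^p$ vanishes at $t=0$ and has the subcritical growth $O(1+|t|+|t|^{p-1})$. By Rellich's theorem, $w_j=v_j-v$ is thus a weakly null Palais--Smale sequence at level $c-I(v)$ for
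\[
J(w)=\frac12\int\big(|\nabla w|^2+w^2\big)-\frac1{2^*}\int f(w^+)^{2^*}.
\]
As before, the same is true of $w_j^+$. Both $\int|\nabla w_j^+|^2$ and $\int f(w_j^+)^{2^*}$ tend to $n(c-I(v))$, and by \eqref{sob} this number is zero or at least $\beta$. If $f\equiv1$, Struwe's decomposition \cite[Theorem 3.1]{DHR} states that a nonnegative weakly null Palais--Smale sequence of $J$ splits into finitely many bubbles, each contributing $b$ to its level.
\end{proof}

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $x\in M$, small $\mu>0$ and $r=d_g(x,\cdot)$, define
\[
B_{x,\mu}=\chi\big(r\mu^{-1/10}\big)\,\mu^{1-n/2}B(r/\mu).
\]
Put also $I_0(v)=\frac12Q(v)-\frac1{2^*}\int f|v|^{2^*}$, and
\[
\Lambda_\theta=\Lambda-2f\vp\ \text{ if }n=6,\qquad \Lambda_\theta=\Lambda\ \text{ if }n\ge7 .
\]

\begin{lemme}\label{expand}
As $\mu\to0$, uniformly for $t\in[0,2]$ and for $x$ such that $f(x)=1$,
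\begin{align}
I_0(tB_{x,\mu})&=e(t)+O\big(\mu^2+\mu^{\frac9{10}(n-2)}\big),\label{e1}\\
I(tB_{x,\mu})&=I_0(tB_{x,\mu})-t^p\vp(x)\mu^{\frac{n-2}2}\int_{\RR^n}B^p+o\big(\mu^{\frac{n-2}2}\big).\label{e2}
\end{align}
If $n\ge6$, then both $I(B_{x,\mu})$ and $\max_{[0,2]}I(tB_{x,\mu})$ are equal to
\begin{equation}\label{e3}
b+\frac12\Lambda_\theta(x)\mu^2\int_{\RR^n}B^2+o(\mu^2).
\end{equation}
If $n=6$, $f\equiv1$ and $\Lambda_\theta\ge0$, then on every compact subset of $\{a>0\}$ there is $c>0$ such that
\begin{equation}\label{e4}
I(B_{x,\mu})\ge b+c\mu^3\quad\text{for all small }\mu .
\end{equation}
\end{lemme}

\begin{proof}
The expansion of $I_0$ is Aubin's computation \cite{Aub}. The cutoff changes the Euclidean integrals of $|\nabla B|^2$ and $B^{2^*}$ by $O(\mu^{\frac9{10}(n-2)})$. The integral of a smooth function $\phi$ over the geodesic sphere of centre $x$ and radius $r$ is
\[
|S^{n-1}|\,r^{n-1}\Big(\phi(x)-\Big(\frac{\Lap\phi}{2n}+\frac{R(g)\phi}{6n}\Big)(x)\,r^2+O(r^4)\Big).
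\]
This gives \eqref{e1}. For $n\ge6$, the Euclidean identities
\[
\int_{\RR^n}|y|^2B^{2^*}=\frac{n^2(n-4)}{4(n-1)}\int_{\RR^n}B^2,\qquad \int_{\RR^n}|y|^2|\nabla B|^2=\frac{n(n^2-4)}{4(n-1)}\int_{\RR^n}B^2
\]
give, more precisely,
\begin{equation}\label{e5}
I_0(B_{x,\mu})=b+\frac12\Lambda(x)\mu^2\int_{\RR^n}B^2+O(\mu^{18/5}).
\end{equation}
The maximum of $I_0(tB_{x,\mu})$ is attained at $t=1+O(\mu^2)$, so it has the same expansion.

By \eqref{IE} and the equation for $\vp$, for $v\ge0$ we have $I(v)=I_0(v)-\int f\vp v^p+\int\mathcal R(\cdot,v)$, where
\begin{align*}
\mathcal R(\cdot,s)={}&-\frac f{2^*}\Big[(\vp+s)^{2^*}-\vp^{2^*}-2^*\vp^ps-2^*\vp s^p-s^{2^*}\Big]\\
&+\frac{\theta a}{2^*}\Big[(\vp+s)^{-2^*}-\vp^{-2^*}+2^*\vp^{-2^*-1}s\Big].
\end{align*}
For each $\ve>0$ we have $|\mathcal R(\cdot,s)|\le\ve s^p+C_\ve s$. Moreover $\int B_{x,\mu}=O(\mu^{\frac{n-2}2+\frac15})$ and $\int B_{x,\mu}^p\sim\mu^{\frac{n-2}2}\int_{\RR^n}B^p$. This proves \eqref{e2}. Then \eqref{e3} follows, because $p=2$ when $n=6$ and the maximising $t$ tends to $1$.

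If $n=6$, the first bracket in $\mathcal R$ vanishes. The second is nonnegative, and is bounded below by a positive constant for $s\ge1$. As $B_{x,\mu}\ge1$ on a ball of radius $c\sqrt\mu$, we get $\int\mathcal R(\cdot,B_{x,\mu})\ge c\mu^3$ on compact subsets of $\{a>0\}$. Now \eqref{e5}, with $h-2\vp$ in place of $h$, gives \eqref{e4}.
\end{proof}

\section{A linking argument: proof of Theorem \ref{Th2}.}\label{linking}

In this section $n\ge6$ and $f\equiv1$.

\begin{prop}\label{levels}
Suppose that \eqref{e4} holds uniformly for $x$ in a nonempty open set $\Omega$. Then there is $C_1$ such that, for every large power of two $k$, the functional $I$ has a Palais--Smale sequence at a level in $(kb,kb+C_1/k]$. Consequently $I$ has infinitely many critical values.
\end{prop}

The last assertion follows from the first. Indeed, by Lemma \ref{PS}, for arbitrarily large $k$ some critical value is congruent modulo $b$ to a number in $(0,C_1/k]$, and a finite set cannot have this property. Under the assumptions of Theorem \ref{Th2}, $\Lambda_\theta$ is positive somewhere. So that theorem follows from \eqref{e3} and Proposition \ref{levels}.

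The proof belongs to the circle of ideas of Bahri and Coron \cite{BC}. Its three ingredients are those of Chen and Ma \cite{CM}: a lower bound for the energy under exact local mass constraints, bubbles centred on one fibre of a piecewise linear map to $\RR^{n-1}$, and an intersection number modulo two. We adapt them to $I$ and to the degenerate bound \eqref{e4}. We also use the size $C_1/k$ of the energy window, which is what gives infinitely many solutions.

Since $p\le2$ and $f\equiv 1$, the function $\kappa$ is convex in $t$, and $\partial_t\kappa$ is uniformly H\"older continuous in $t$ with exponent $p-1$. Moreover
\begin{equation}\label{kappa}
|\partial_t\kappa-p(t^+)^{p-1}|\le C,\qquad|\kappa-(t^+)^p|\le C|t|,\qquad\Big|K-\frac{(t^+)^{2^*}}{2^*}\Big|\le Ct^2 .
\end{equation}
In particular $I'(B_{x,\mu})$ is pointwise $O(B_{x,\mu})$, apart from the terms due to the cutoff. In $L^{2n/(n+2)}$ these two contributions are $O(\mu^2|\ln\mu|)$ and $O(\mu^{\frac9{20}(n-2)})$. Hence
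\begin{equation}\label{grad}
\|I'(B_{x,\mu})\|_{H^{-1}}=O(\mu^{9/5}).
\end{equation}

\subsection{Two families of configurations.}
Take a smooth triangulation of $M$. Send its vertices to points in general position in $\RR^{n-1}$, and extend affinely on each simplex to a continuous map $\Pi:M\to\RR^{n-1}$. This map has rank $n-1$ on each $n$-simplex, so each fibre is a union of a bounded number of arcs of bounded length. Hence there is $C_0$ such that, for all large $k$,
\begin{equation}\label{close}
\Pi(x_1)=\dots=\Pi(x_k)\quad\Longrightarrow\quad d_g(x_i,x_j)\le C_0/k\ \text{ for some }i\ne j .
\end{equation}
We shrink $\Omega$ so that it lies inside one simplex, and compose $\Pi$ with a translation and a dilation. We may then identify $\Omega$, by a smooth chart, with the ball $\{|x|<2\}$ of $\RR^n$, in such a way that $\Pi(x)=(x^1,\dots,x^{n-1})$ there.

Next we define families $T_m$ of $2^m$-point subsets of $\Omega$, by a binary construction like the one in Gromov's waist theorem \cite{Gro}. Let $T_0=\{\{0\}\}$ and
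\[
T_{m+1}=\Big\{\big(\omega+\tfrac14Y\big)\cup\big(-\omega+\tfrac14Y'\big):\ \omega\in S^{n-1},\ Y,Y'\in T_m\Big\}.
\]
All these sets have barycentre $0$ and lie in $\{|x|\le4/3\}$. The two halves of a set in $T_{m+1}$ have diameter at most $2/3$ and are at distance at least $4/3$, so they can be recovered from the set. Thus $T_{m+1}$ is the quotient of $S^{n-1}\times T_m\times T_m$ by the free involution $(\omega,Y,Y')\mapsto(-\omega,Y',Y)$. It follows that $T_m$ is a closed manifold of dimension $(n-1)(2^m-1)$.

\begin{lemme}\label{tree}
There is exactly one $Y\in T_m$ on which $\Pi$ is constant. It is a nondegenerate solution of these $(n-1)(2^m-1)$ equations.
\end{lemme}

\begin{proof}
Since $\Pi$ is linear in $\Omega$, it is constant on the set given by $(\omega,Y,Y')$ if and only if $\Pi(\omega)=0$ and $\Pi$ is constant on $Y$ and on $Y'$. By induction $Y=Y'$ is determined, and the two choices $\omega=\pm(0,\dots,0,1)$ give the same set. The linearised equations split in the same way, and $\Pi(\dot\omega)=0$ with $\dot\omega\perp\omega$ forces $\dot\omega=0$.
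\end{proof}

\subsection{A lower bound.}
Fix $k=2^m$ and $T=T_m$. Choose $r>0$ such that, for each $Y\in T$, the coordinate balls of radius $4r$ centred at the points of $Y$ are disjoint and contained in $\Omega$. Let $D_y$ be the coordinate ball of centre $y$ and radius $r$. For $v\in H^1(M)$ and $y\in Y\in T$, set
\begin{gather*}
\Phi_y(v)=\Big(\int_{D_y}(v^+)^{2^*}dv_g-\beta,\ \int_{D_y}(x-y)(v^+)^{2^*}dv_g(x)\Big)\in\RR^{1+n},\\
N(v,Y)=\|v\|_{L^2(M)}+\|v\|_{L^{2^*}(M\setminus\bigcup_{y\in Y}D_y)}.
\end{gather*}

\begin{lemme}\label{lower}
There is $\ve>0$, depending on $k$, such that $I(v)\ge kb+N(v,Y)^4$ whenever $Y\in T$, $N(v,Y)\le\ve$ and $\Phi_y(v)=0$ for all $y\in Y$.
\end{lemme}

\begin{proof}
Otherwise there is a sequence of pairs $(v,Y)$ satisfying the constraints, with
\begin{equation}\label{contra}
N=N(v,Y)\to0,\qquad I(v)<kb+N^4 .
\end{equation}
We omit its index, pass to subsequences freely, and write $Y=\{y_1,\dots,y_k\}$.

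By \eqref{kappa} and the constraints, $I(v)=\frac12\int|\nabla v|^2-k\beta/2^*+o(1)$. Hence $\int|\nabla v|^2\le k\beta+o(1)$. Let $0\le\zeta_i\le1$ be cutoff functions with disjoint supports and bounded gradients, equal to $1$ on $D_{y_i}$, and let $v_i=\zeta_iv^+$. Then $\|v_i\|_2\to0$ and $\int v_i^{2^*}\to\beta$. By \eqref{sob},
\[
\int\zeta_i^2|\nabla v^+|^2=\int|\nabla v_i|^2+o(1)\ge\beta+o(1).
\]
So all these inequalities are asymptotic equalities, and $v-\sum v_i\to0$ in $H^1$. Each $v_i$ is nonnegative, weakly null and asymptotically extremal for the sharp Sobolev inequality. By Lions' concentration-compactness theorem \cite{Lions} and the classification of the extremals, $v_i=B_{x_i,\mu_i}+o(1)$ in $H^1$ with $\mu_i\to0$. The constraint $\Phi_{y_i}(v)=0$ gives $x_i-y_i\to0$.

Now minimise $\|v-\sum B_{x_i',\mu_i'}\|$ over $d_g(x_i',x_i)\le\mu_i$ and $\frac12\le\mu_i'/\mu_i\le2$. The minimum tends to $0$, so it is attained in the interior. Renaming the parameters, we get
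\[
v=\mathcal B+\rho,\qquad\mathcal B=\sum_iB_i,\qquad B_i=B_{x_i,\mu_i},\qquad\|\rho\|\to0,
\]
where $B_i$ is supported in $D_{y_i}$ and $\rho$ is orthogonal to the derivatives of $B_i$ in $x_i$ and $\mu_i$. Put $\mu=\max\mu_i$, so that $N\le C(\mu+\|\rho\|)$. The supports being disjoint, \eqref{e4}, \eqref{grad} and Taylor's formula give
\begin{equation}\label{taylor}
I(v)\ge kb+c\mu^3-C\mu^{9/5}\|\rho\|+\frac12\|\rho\|^2-\frac12\int\partial_t\kappa(x,\mathcal B)\rho^2-C\|\rho\|^{2^*}.
\end{equation}
If $\|\rho\|\le\mu^{7/4}$, then $I(v)\ge kb+c\mu^3-C\mu^{7/2}$ and $N^4=O(\mu^4)$. This contradicts \eqref{contra}.

We may therefore assume $\|\rho\|>\mu^{7/4}$. The mass constraints give
\[
\int B_i^p\rho=O(\mu^2+\|\rho\|^2)=o(\|\rho\|).
\]
Let $\hat\rho=\rho/\|\rho\|$ and let $\rho_0$ be its weak limit. Let $\rho_i\in\dot H^1(\RR^n)$ be the local weak limit of $\mu_i^{n/2-1}\hat\rho(\exp_{x_i}(\mu_i\,\cdot))$. Then $\rho_i$ is orthogonal in $\dot H^1(\RR^n)$ to $B$, to the $\partial_lB$, and to $\frac{n-2}2B+y\cdot\nabla B$. For such functions one has (see \cite{BE}; this is the spectrum of the round sphere)
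\[
p\int_{\RR^n}B^{p-1}\rho_i^2\le\frac n{n+4}\int_{\RR^n}|\nabla\rho_i|^2 .
\]
Since the $x_i$ stay apart, $\sum_{i\ge1}\int_{\RR^n}|\nabla\rho_i|^2\le\lim\int|\nabla(\hat\rho-\rho_0)|^2=1-\|\rho_0\|^2\le1$. The function $\partial_t\kappa(x,\mathcal B)-p\mathcal B^{p-1}$ is bounded and supported in shrinking balls. Hence
\[
\lim\int\partial_t\kappa(x,\mathcal B)\hat\rho^2=\sum_{i\ge1}p\int_{\RR^n}B^{p-1}\rho_i^2\le\frac n{n+4}.
\]
As $\mu^{9/5}=o(\|\rho\|)$, \eqref{taylor} yields $I(v)\ge kb+c\mu^3+c\|\rho\|^2$. This again contradicts \eqref{contra}.
\end{proof}

\subsection{An upper bound.}
For $\xi=(x_i,t_i)_{1\le i\le k}\in(M\times[\frac12,2])^k$ define
\[
A_\mu(\xi)=\Big(\sum_it_i^2B_{x_i,\mu}^2\Big)^{1/2}.
\]
This element of $H^1(M)$ depends continuously on $(\mu,\xi)$, and not on the order of the pairs.

\begin{lemme}\label{upper}
There are $C_2,\gamma,\bar\mu>0$, independent of $k$, such that $I(A_\mu(\xi))\le kb+C_2k\mu^2$ for $\mu\le\bar\mu$. If some $t_i\in\{\frac12,2\}$, or if $d_g(x_i,x_j)\le\mu$ for some $i\ne j$, then $I(A_\mu(\xi))\le kb+C_2k\mu^2-\gamma$.
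\end{lemme}

\begin{proof}
Since $\kappa(x,t)/t$ is nondecreasing in $t>0$, the function $s\mapsto K(x,\sqrt s)$ is convex. It vanishes at $0$, so it is superadditive. For nonnegative $v_1,v_2$ and $v=(v_1^2+v_2^2)^{1/2}$ we also have $|\nabla v|^2\le|\nabla v_1|^2+|\nabla v_2|^2$. Therefore
\begin{equation}\label{subadd}
I(v)\le I(v_1)+I(v_2).
\end{equation}
By \eqref{e1} and \eqref{kappa}, $I(tB_{x,\mu})=e(t)+O(\mu^2)$. This proves the first bound, and the second when some $t_i\in\{\frac12,2\}$.

Suppose that $d_g(x_1,x_2)\le\mu$, and take $v_i=t_iB_{x_i,\mu}$. By \eqref{kappa},
\[
I(v)\le I_0(v_1)+I_0(v_2)-\frac1{2^*}\int\big(v^{2^*}-v_1^{2^*}-v_2^{2^*}\big)+C\mu^2 .
\]
The integrand is nonnegative, and is at least $c\mu^{-n}$ on the ball of centre $x_1$ and radius $\mu$. So $I(v)\le2b-\gamma+C\mu^2$. We add the other bubbles using \eqref{subadd}.
\end{proof}

\subsection{Proof of Proposition \ref{levels}.}
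Let $\mu_1=C_0/k$ and $C_1=C_2C_0^2$. Take $k=2^m$ so large that \eqref{close} holds, $\mu_1\le\bar\mu$ and $C_1/k<\gamma$. Suppose that there is no Palais--Smale sequence at any level in $(kb,kb+C_1/k]$. Fix $0<\delta<\min(\ve^4,C_1/k)$, with $\ve$ as in Lemma \ref{lower}. Then $\|I'\|$ is bounded away from zero on $\{kb+\delta\le I\le kb+C_1/k\}$. The gradient flow therefore gives a continuous retraction
\[
\mathcal D:\{I\le kb+C_1/k\}\to\{I\le kb+\delta\},\qquad I\circ\mathcal D\le I .
\]
For $\mu\le\mu_1$ put $v_\mu(\xi)=\mathcal D(A_\mu(\xi))$.

Let $P$ be the manifold of unordered $k$-tuples $\xi$ of pairs $(x_i,t_i)\in M\times(\frac12,2)$ with distinct $x_i$. Over $P\times T$ consider the vector bundle whose fibre at $(\xi,Y)$ is
\[
\{\text{maps }Y\to\RR^{1+n}\}\ \oplus\ \big(\{\text{maps }\{x_1,\dots,x_k\}\to\RR^{n-1}\}/\text{constants}\big).
\]
Its rank $(n+1)k+(n-1)(k-1)$ equals the dimension of $P\times T$. We count modulo two the zeros of the continuous section
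\[
\sigma_\mu(\xi,Y)=\Big(\big(\Phi_y(v_\mu(\xi))\big)_{y\in Y},\ \big[(\Pi(x_i))_i\big]\Big)
\]
in the open set $\mathcal O_\mu=\{(\xi,Y):N(v_\mu(\xi),Y)<\ve\}$.

\smallskip
\emph{The count does not depend on $\mu\in(0,\mu_1]$.} At a zero in $\mathcal O_\mu$, Lemma \ref{lower} gives
\[
kb+N(v_\mu(\xi),Y)^4\le I(v_\mu(\xi))\le\min\big(kb+\delta,\ I(A_\mu(\xi))\big).
\]
So $N\le\delta^{1/4}<\ve$ and $I(A_\mu(\xi))\ge kb$, and these inequalities pass to limits. By Lemma \ref{upper} the second one forces
\begin{equation}\label{apart}
t_i\notin\{\tfrac12,2\},\qquad d_g(x_i,x_j)>\mu\quad\text{for all }i\neq j.
\end{equation}
Hence, for every $\mu_0\in(0,\mu_1)$, the zeros $(\mu,\xi,Y)$ with $\mu\in[\mu_0,\mu_1]$ and $(\xi,Y)\in\mathcal O_\mu$ form a compact set. The degree modulo two of $\sigma_\mu$ in $\mathcal O_\mu$ is thus well defined, and is constant by homotopy invariance.

\smallskip
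\emph{The count is even for $\mu=\mu_1$.} There are no zeros, by \eqref{close} and \eqref{apart}.

\smallskip
\emph{The count is odd for small $\mu$.} As soon as $C_2k\mu^2\le\delta$ we have $v_\mu=A_\mu$. At a zero of $\sigma_\mu$, each $D_y$ meets the support of one of the $k$ bubbles. For small $\mu$ no support meets two of these balls. So each $D_y$ meets exactly one support, and we label the corresponding pair $(x_y,t_y)$. The equation $\Phi_y=0$ gives first $|x_y-y|=O(\mu^{1/10})$ and then $t_y=1+o(1)$. All zeros therefore lie in the interior of the compact set
\[
\mathcal K=\big\{(\xi,Y):\ \xi=\{(x_y,t_y)\}_{y\in Y},\ |x_y-y|\le r/2,\ |t_y-1|\le1/4\big\}.
\]
For small $\mu$ we have $\mathcal K\subset\mathcal O_\mu$. As $\mu\to0$, $\sigma_\mu$ converges uniformly on $\mathcal K$ to
\[
\sigma_0(\xi,Y)=\Big(\big(\beta(t_y^{2^*}-1),\ \beta t_y^{2^*}(x_y-y)\big)_{y\in Y},\ \big[(\Pi(x_y))_y\big]\Big).
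\]
This section vanishes exactly when $t_y=1$, $x_y=y$ and $\Pi$ is constant on $Y$. By Lemma \ref{tree} it has one zero, which is nondegenerate. So the count is odd. This contradiction proves Proposition \ref{levels}, and with it Theorem \ref{Th2}. \qed

\section{Multiplicity of solutions: proof of Theorem \ref{Th1}.}\label{mult}

In view of section \ref{minimal}, it remains to find a nonzero critical point of $I$ in cases (i), (ii) and (iii). Let $f(x)=1$. For small $\mu$ we have $I(2B_{x,\mu})<0$ by Lemma \ref{expand}. Suppose that, for such a $\mu$,
\begin{equation}\label{mp}
\max_{0\le t\le2}I(tB_{x,\mu})<b .
\end{equation}
Then the mountain-pass lemma gives a Palais--Smale sequence at a level in $(0,b)$. By Lemma \ref{PS} its weak limit is a nonzero critical point. This is the method of Brezis and Nirenberg \cite{BN}. As in Tarantello \cite{Tar}, the interaction with the first solution helps to obtain \eqref{mp}.

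\subsection{Cases (i) and (iii).}
If $n\le5$, the error in \eqref{e1} is $o(\mu^{(n-2)/2})$. The maximum in \eqref{mp} is attained at $t=1+o(1)$, so \eqref{e2} gives \eqref{mp} for small $\mu$. In case (iii) we choose $x$ with $\Lambda(x)<0$. Then $\Lambda_\theta(x)<0$, and \eqref{mp} follows from \eqref{e3}.

\subsection{Case (ii).}
We may assume $n\ge6$ and $f\equiv1$. If $\Lambda_\theta<0$ somewhere, \eqref{e3} gives \eqref{mp}. If $\Lambda_\theta>0$ somewhere, Theorem \ref{Th2} applies. If $\Lambda_\theta\equiv0$ and $n=6$, Proposition \ref{levels} applies, by the last part of Lemma \ref{expand}.

There remains the case $n\ge7$ and $h\equiv c_nR(g)$. The problem is then conformally covariant. If $\tilde g=\Theta^{p-1}g$, then $u$ solves \eqref{EL} if and only if $u/\Theta$ solves it for the metric $\tilde g$ and the coefficients $c_nR(\tilde g)$, $1$ and $\Theta^{-2p-2}a$. So we may choose $g$ in its conformal class.

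If the Weyl tensor vanishes identically, we take $g$ flat near some point $x$. Then
\[
\max_tI_0(tB_{x,\mu})\le b+O\big(\mu^{\frac9{10}(n-2)}\big).
\]
Otherwise we take conformal normal coordinates at a point $x$ where the Weyl tensor is nonzero. Aubin's estimate \cite{Aub,LP} for $n\geq7$ gives
\[
\max_tI_0(tB_{x,\mu})\le b-c\mu^4+o(\mu^4)\quad\text{with }c>0,
\]
since the error $O(\mu^{\frac9{10}(n-2)})$ due to our cutoff is $o(\mu^4)$. In both cases $\max_tI_0(tB_{x,\mu})\le b+o(\mu^{(n-2)/2})$, and \eqref{e2} gives \eqref{mp}. Theorem \ref{Th1} is proved. \qed

\section{Uniqueness in high dimensions: proof of Theorem \ref{Th3}.}\label{unique}

Here $(M,g)$ is the unit sphere and $n\ge6$. Put $d=|\nabla z|=\sqrt{1-z^2}$, which is comparable to the distance to the two poles. The restriction on the dimension enters through the following lemma. It requires neither symmetry nor an energy bound.

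\begin{lemme}\label{weight}
For every $A>0$ there is $C$ such that every smooth $v\ge0$ with $\Lap v+v\le Av^p$ satisfies
\[
\int v\le C\int d^2v^{2^*}.
\]
\end{lemme}

\begin{proof}
We may assume $m=\int v^p>0$. Integrating the inequality gives $\int v\le Am$. The Green function of $\Lap+1$ is positive and at most $Cd_g(x,y)^{2-n}$, so the weak-type estimate for Riesz potentials gives
\[
|\{v>s\}|\le C(m/s)^{\frac n{n-2}}\qquad\text{for all }s>0 .
\]
Let $0<\eta<1$. The three sets
\[
E_1=\{d^2v\ge\eta\},\qquad E_2=\{d^2v<\eta,\ d^2\le m\},\qquad E_3=\{v\le\eta/m\}
\]
cover $M$. Clearly $\int_{E_1}v^p\le\eta^{-1}\int d^2v^{2^*}$. Since $n\ge6$ we have $\frac n2-p\ge1$, and so
\[
\int_{E_2}v^p\le\eta^p\int_{\{d^2\le m\}}d^{-2p}\le C\eta^p\min(m,1)^{\frac n2-p}\le C\eta^pm .
\]
Finally,
\[
\int_{E_3}v^p\le C\int_0^{\eta/m}s^{p-1}(m/s)^{\frac n{n-2}}\,ds\le C\eta^{\frac2{n-2}}m .
\]
We add these estimates and fix $\eta$ small. This gives $m\le C\int d^2v^{2^*}$.
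\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Replacing $z$ by $-z$ and $F(s)$ by $F(-s)$ if necessary, we assume $F'(0)>0$. Let $X=\nabla z$ and $h_0=\frac{n(n-2)}4$, so that $h=h_0-c_n\delta^2d^2$. Below, the constants $c,C$ depend only on $n$ and $F$. For small $\delta$ we have
\[
h\ge2,\qquad0<f\le C,\qquad Xf\ge c\delta d^2 .
\]
In particular $0<\theta_\star<+\infty$.

We first write the Kazdan--Warner identity \cite{KW} for \eqref{EL}. Multiply the equation by $Xu-\frac{n-2}2zu$ and integrate by parts, using $\nabla^2z=-zg$. Every solution $u$ satisfies
\begin{equation}\label{KW}
\frac1{2^*}\int(Xf)u^{2^*}=\int\Big(\frac12Xh-(h-h_0)z\Big)u^2+\frac\theta{2^*}\int(Xa-2nza)u^{-2^*}.
\end{equation}
For our $h$, the coefficient of $u^2$ equals $2c_n\delta^2zd^2$.

Fix $\delta$ and $a$, and let $\vp=\vp_\theta$. For small $\theta$, a fixed large multiple of $\theta^{1/(p+3)}$ is a constant supersolution. By Lemma \ref{barrier}, $\vp$ thus lies between two positive multiples of $\theta^{1/(p+3)}$. Therefore
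\[
\ve_\theta:=\max_M\vp+\theta\|a\|_{C^1}\max_M\vp^{-p-2}\longrightarrow0\qquad\text{as }\theta\to0 .
\]
Let $u$ be any solution and let $v=u-\vp\ge0$. The negative power is decreasing in $u$, so
\[
\Lap v+hv\le f\big((\vp+v)^p-\vp^p\big)\le Cv^p+C\ve_\theta^{p-1}v .
\]
For small $\theta$ this gives $\Lap v+v\le Cv^p$. By Lemma \ref{weight}, $\int v\le C\int d^2v^{2^*}$.

Now subtract \eqref{KW} for $\vp$ from \eqref{KW} for $u$. For small $\theta$ we have $\vp\le1$, and then
\[
u^{2^*}-\vp^{2^*}\ge v^{2^*},\qquad 0\le u^2-\vp^2\le3v+v^{2^*},\qquad|u^{-2^*}-\vp^{-2^*}|\le2^*\vp^{-p-2}v .
\]
We obtain
\[
c\delta\int d^2v^{2^*}\le C\delta^2\int d^2v^{2^*}+C(\delta^2+\ve_\theta)\int v\le C(\delta^2+\ve_\theta)\int d^2v^{2^*}.
\]
Choose $\delta$ so small that $C\delta^2<c\delta/2$. This choice does not depend on $a$. For all $\theta$ so small that also $C\ve_\theta<c\delta/2$, we conclude that $v\equiv0$. So $\vp_\theta$ is the only solution.
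\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub} T. Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

\bibitem{BB} A. Bahri and H. Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in \emph{Topics in geometry}, Birkh\"auser, 1996, 1--100.

\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CM} H. Chen and L. Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.

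\bibitem{CWY} W. Chen, J. Wei and S. Yan, Infinitely many solutions for the Schr\"odinger equations in $\RR^N$ with critical growth, \emph{J. Differential Equations} 252 (2012), 2425--2447.

\bibitem{CIP} Y. Choquet-Bruhat, J. Isenberg and D. Pollack, The constraint equations for the Einstein-scalar field system on compact manifolds, \emph{Classical Quantum Gravity} 24 (2007), 809--828.

\bibitem{CG} P. T. Chru\'sciel and R. Gicquaud, Bifurcating solutions of the Lichnerowicz equation, arXiv:1506.00101.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 207--218.

\bibitem{DH} O. Druet and E. Hebey, Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, \emph{Math. Z.} 263 (2009), 33--67.

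\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.

\bibitem{GL} R. G\'omez-Re\~nasco and J. L\'opez-G\'omez, The uniqueness of the stable positive solution for a class of superlinear indefinite reaction diffusion equations, \emph{Differential Integral Equations} 14 (2001), 751--768.

\bibitem{Gro} M. Gromov, Isoperimetry of waists and concentration of maps, \emph{Geom. Funct. Anal.} 13 (2003), 178--215.

\bibitem{HPP} E. Hebey, F. Pacard and D. Pollack, A variational analysis of Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, \emph{Comm. Math. Phys.} 278 (2008), 117--132.

\bibitem{KW} J. L. Kazdan and F. W. Warner, Scalar curvature and conformal deformation of Riemannian structure, \emph{J. Differential Geom.} 10 (1975), 113--134.

\bibitem{LP} J. M. Lee and T. H. Parker, The Yamabe problem, \emph{Bull. Amer. Math. Soc.} 17 (1987), 37--91.

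\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.

\bibitem{MW} L. Ma and J. Wei, Stability and multiple solutions to Einstein-scalar field Lichnerowicz equation on manifolds, \emph{J. Math. Pures Appl.} 99 (2013), 174--186.

\bibitem{NS} Y. Naito and T. Sato, Non-homogeneous semilinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Mat. Pura Appl.} 191 (2012), 25--51.

\bibitem{NX1} Q. A. Ng\^o and X. Xu, Existence results for the Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, \emph{Adv. Math.} 230 (2012), 2378--2415.

\bibitem{NX2} Q. A. Ng\^o and X. Xu, Existence results for the Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds in the positive case, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 9 (2014), 451--485.

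\bibitem{Pre} B. Premoselli, Effective multiplicity for the Einstein-scalar field Lichnerowicz equation, arXiv:1307.2416.

\bibitem{Pre2} B. Premoselli, Stability and instability of the Einstein-Lichnerowicz constraint system, arXiv:1502.04233.

\bibitem{PW} B. Premoselli and J. Wei, Non-compactness and infinite number of conformal initial data sets in high dimensions, arXiv:1505.02806.

\bibitem{Tar} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 281--304.

\end{thebibliography}

\end{document}
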